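\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorems}{Theorems}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\let\le=\leqslant
\let\ge=\geqslant
\newcommand{\Search}{\mathsf{Search}}
\newcommand{\Attack}{\mathsf{Attack}}
\newcommand{\sect}[1]{\medskip\fbox{\textbf{#1}}}

\begin{document}
\title{Maximal incomplete separation problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Separating two disjoint enumerable sets is a basic example of a mass problem in the sense of Medvedev~\cite{medvedev}. A.~Shen~\cite{shen} applied priority arguments to these problems, ordered by weak (Muchnik) reducibility~\cite{muchnik}. The last theorem of his note says that no unsolvable separation problem is minimal. This raises the question whether the ordering is dense, as are the enumerable degrees~\cite{sacks} and the degrees of effectively closed sets~\cite{ch03,bss}. We show that it is not: there are maximal incomplete separation problems, and \emph{every} unsolvable separation problem has an immediate predecessor.

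The closest earlier construction is that of a maximal incomplete d.c.e.\ degree by Cooper, Harrington, Lachlan, Lempp and Soare~\cite{chlls}. We borrow from it the form of the requirements and the idea of keeping abandoned computations for later use. Here, however, both the problem we build and its opponents are whole classes of separators. We obtain one oracle by a backtracking search, and a general lemma turns the record of this search into a separation problem.

\sect{1} A \emph{separation problem} is a pair $P=\langle P^0,P^1\rangle$ of disjoint enumerable (c.e.) sets. A \emph{separator} of $P$ is a function $Y\colon\mathbb N\to\{0,1\}$ that equals $j$ on $P^j$ for $j=0,1$. An oracle \emph{solves} $P$ if it computes a separator of $P$. The problem is \emph{unsolvable} if it has no computable separator. We write $P\le Q$ (weak reducibility) if every separator of $Q$ solves $P$, and $P\equiv Q$ if also $Q\le P$. The least upper bound of $P$ and $Q$ is
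\[
P\vee Q=\langle P^0\oplus Q^0,\ P^1\oplus Q^1\rangle .
\]
Every separation problem is reducible to the problem $K$ given by $K^j=\{n\mid\varphi_n(n)=j\}$. The problems equivalent to $K$ are called \emph{complete}. The oracles that solve $K$ are those of PA degree.

The following results are known. Only the first is used below, in section~\textbf{9}.

\begin{theorems}
$1^*$.~\textup{\cite{js,shen}} There exist two incomparable separation problems.

$2^*$.~\textup{\cite{shen}} Strictly below each unsolvable separation problem lies another unsolvable one.

$3^*$.~\textup{\cite{ch08}} Separation problems are densely ordered by strong \textup(uniform\textup) reducibility.

$4^*$.~\textup{\cite{bss}} The nonempty $\Pi^0_1$ subsets of Cantor space are densely ordered by weak reducibility.
\end{theorems}

Our main result shows that the hypotheses of $3^*$ and $4^*$ cannot be combined.

\begin{theorem}\label{th:main}
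For every unsolvable separation problem $S$ there is a separation problem $M$ such that $S\not\le M$ and, for every separation problem $P$, either $P\le M$ or $M\vee P$ is complete. Moreover, some oracle $X\le_T\mathbf 0'$ solves $M$ and does not solve $S$.
\end{theorem}

Such an $M$ is incomplete, and every separation problem strictly above it is complete. The proof occupies sections \textbf{2}--\textbf{8}.

\sect{2} We begin with the lemma that produces $M$. It uses a device that goes back to Shoenfield's inseparable pairs~\cite{shoenfield} and to Simpson's embedding of the enumerable degrees~\cite{simpson}: a part of the separator has to imitate a separator of $K$ for some time.

\begin{lemma}\label{l:convert}
Let $X$ be an infinite sequence of natural numbers, and let $X_0,X_1,\ldots$ be a computable sequence of finite strings such that each prefix of $X$ is a prefix of almost all $X_s$. Let $D$ be an enumerable set of strings that contains no prefix of $X$. Then $X$ solves a separation problem $M$ with the following property. Every separator of $M$ either solves $K$, or enumerates a set $E$ of strings that contains all prefixes of $X$ and is disjoint from $D$.
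\end{lemma}

\begin{proof}
Let $t(\tau,s)$ be the least $t\ge s$ such that $\tau$ is not a prefix of $X_t$. This partial computable function is defined whenever $\tau$ is not a prefix of $X$, in particular for $\tau\in D$. Let $K^j_t$ be the part of $K^j$ enumerated by stage $t$, and put
\[
M^j=\{\langle\tau,s,n\rangle\mid \tau\in D,\ n\in K^j_{t(\tau,s)}\}.
\]
The oracle $X$ computes a separator of $M$: output $1$ if $\tau$ is not a prefix of $X$ and $n\in K^1_{t(\tau,s)}$, and output $0$ otherwise.

Let $Z$ be a separator of $M$ that does not solve $K$. For any $\tau$ and $s$, the function $n\mapsto Z(\langle\tau,s,n\rangle)$ is not a separator of $K$. So $Z$ can find a stage $t'\ge s$ by which the enumeration of $K$ has contradicted this function. Put $\tau$ into $E$ if, for some $s$, it is a prefix of all of $X_s,\ldots,X_{t'}$. A prefix of $X$ passes this test for large $s$. A string $\tau\in D$ never passes it, since then $s\le t(\tau,s)<t'$.
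\end{proof}

\sect{3} Fix an unsolvable problem $S$. The oracle $X$ will be a list of assertions. For each separation problem $P$ it will contain either a separator of $P$, or rules that transform every separator of $P$ into a separator of $K$. The second option is tried first. To keep $X$ from solving $S$, we hide the answers for $K$ behind bits that $P$ leaves undetermined. If the search for a suitable bit fails, this failure itself separates $P$.

Let $P_0,P_1,\ldots$ be an effective list of all separation problems. Let $\Psi_0,\Psi_1,\ldots$ be an effective list of all oracle machines with outputs in $\{0,1\}$; a computation with a finite oracle $\tau$ is cut off after $|\tau|$ steps. The construction is a computable process during which the sets $K^j$, $S^j$, $P_e^j$ are enumerated. A \emph{candidate} for $P_e$ is an infinite bit sequence that separates the parts of $P^0_e$ and $P^1_e$ enumerated so far. This notion, and the notions \emph{refuted}, \emph{failed}, \emph{blocked}, \emph{sound} and \emph{follows} defined below, refer to the current stage.

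A \emph{context} is a finite list of \emph{tags}. Each tag is created once and differs from all other tags. There are four kinds of them:
\begin{enumerate}
\item a \emph{table} with index $e$ (we are transforming separators of $P_e$ into separators of $K$);
\item a \emph{coder} with index $e$ (we are solving $P_e$);
\item a \emph{guard} with label $(i,m)$ (we are keeping $\Psi_i^X(m)$ undefined);
\item a \emph{tick} (a machine has been forced to give a wrong answer for $S$).
\end{enumerate}
A table or a coder in a context $\pi$ is \emph{hidden} if it is followed in $\pi$ by a coder with the same or a smaller index; otherwise it is \emph{visible}. Let $T(\pi)$ be the set of visible tables of $\pi$, and let $i(\pi)$ be the total number of guards and ticks in $\pi$.

Our strings are finite sequences of \emph{entries}, represented by their serial numbers. An entry is made once, in some context, as a continuation of some string. It always occurs after that same string, so we may identify an entry with the string that ends with it. An entry contains finitely many claims and at most one guess, defined as follows.

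An \emph{$r$-rule} is a $\{0,1\}$-valued function of an infinite bit sequence that depends only on the first $r$ bits. A \emph{claim} is a triple $(\xi,n,F)$, where $F$ is an $r$-rule for some $r$ and $\xi$ is a table visible in the context of the entry. Let $e$ be the index of $\xi$. The claim is \emph{refuted} if, for some $j$, the number $n$ has appeared in $K^j$ and $F(Y)\ne j$ for some candidate $Y$ for $P_e$. It may cease to be refuted later, when this candidate is eliminated.

A \emph{guess} is a triple $(y,k,j)$, where $y$ is a coder. If $y$ has index $e$, the guess asserts that $k\notin P^j_e$. It has \emph{failed} if $k$ has appeared in $P_e^j$. With each guess we \emph{store} a finite set of strings, to be used if it fails.

A string $\tau$ is \emph{blocked} in $\pi$ if it contains a failed guess of a coder from $\pi$, or if $\Psi_i^\tau(m)$ is defined for a guard from $\pi$ with label $(i,m)$.

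An \emph{$r$-plan} $u$ for a finite set $T$ of tables assigns an $r$-rule $u(\xi,n)$ to all $\xi\in T$ and $n\in\mathbb N$. It is \emph{sound} if $u(\xi,n)$ is the constant $j$ whenever $n$ has appeared in $K^j$. An extension $\tau$ of $\sigma$ \emph{follows $u$ above $\sigma$} if every claim $(\xi,n,F)$ with $\xi\in T$ that occurs in $\tau$ after $\sigma$ satisfies $F(Y)=u(\xi,n)(Y)$ for all candidates $Y$ for $P_e$, where $e$ is the index of $\xi$. If $u$ is sound, none of these claims is refuted.

As time passes, a blocked string stays blocked, a string that follows a plan keeps following it, and the set of sound plans can only shrink. For a finite set of strings only finitely many values of a plan matter, so all conditions tested below are decidable.

\sect{4} The construction uses two mutually recursive procedures, $\Search(\sigma,\pi,r)$ and $\Attack(\sigma,\pi,r,m,q)$. Here $\sigma$ is a string, the \emph{stem} of the call, and $\pi$ is its \emph{context}. A call may run forever. If it returns, its result is a finite set of extensions of $\sigma$.

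In $\Attack$ we write $\xi_1,\ldots,\xi_p$ for the visible tables of $\pi$ in their order, and $1\le q\le p+1$. A string $\tau$ is \emph{$j$-good} (for $\pi$ and $m$) if it is blocked in $\pi$ or $\Psi^\tau_{i(\pi)}(m)=1-j$. The procedures are designed to have the following properties; aborted calls are defined below.
\begin{itemize}
\item[(A)] If $\Search(\sigma,\pi,r)$ returns without being aborted, then for every sound $r$-plan $u$ for $T(\pi)$ its result contains a string that is blocked in $\pi$ and follows $u$ above $\sigma$.
\item[(B)] If $\Attack(\sigma,\pi,r,m,q)$ returns, then for every sound $r$-plan $u$ for $\xi_1,\ldots,\xi_{q-1}$ there is $j\in\{0,1\}$ such that, for every sound $r$-plan $v$ for $\xi_q,\ldots,\xi_p$, the result contains a $j$-good string that follows $u\cup v$ above $\sigma$.
\end{itemize}
Both properties, once true, remain true at all later stages.

\smallskip
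\emph{The procedure} $\Attack(\sigma,\pi,r,m,q)$. If $q=p+1$, create a guard $g$ with label $(i(\pi),m)$ and return the result of $\Search(\sigma,\pi g,r)$.

If $q\le p$, create a coder $y$ with the same index as $\xi_q$ and with \emph{parameters} $(\pi,m,q)$. Call $\Search(\sigma,\pi y,r)$; note that $T(\pi y)=\{\xi_1,\ldots,\xi_{q-1}\}$. In the result of this call, replace every string that contains a failed guess of $y$ by the strings stored with the first such guess. Return the set obtained.

\smallskip
\emph{The procedure} $\Search(\sigma,\pi,r)$ uses the first applicable case below to choose finitely many calls of $\Search$, its \emph{branches}. It runs them one after another and takes the union of their results. It then deletes all strings that contain, after $\sigma$, a refuted claim about a table from $T(\pi)$, and returns the rest. The entries made by this call have context $\pi$.

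\begin{itemize}
\item[(a)] For some $\xi\in T(\pi)$ and $n<|\pi|$ the stem has no claim of the form $(\xi,n,F)$. Take the first such pair. For each $r$-rule $F$, make an entry $c$ with the single claim $(\xi,n,F)$. The branches are the calls $\Search(\sigma c,\pi,r)$.

\item[(b)] Some visible coder has fewer than $|\pi|$ guesses in $\sigma$. Let $y$ be the first such coder, $k$ the number of its guesses in $\sigma$, and $(\pi_0,m,q)$ its parameters. Let $\xi_1,\ldots,\xi_p$ be the visible tables of $\pi_0$. Since $y$ is visible in $\pi$, so are $\xi_1,\ldots,\xi_{q-1}$. Make the call
\[
\Attack(\sigma,\pi_0,\max(r,k+1),m,q+1),
\]
called a \emph{probe} of $y$, and let $G$ be its result. Let $N$ exceed every $n$ that occurs in a claim in $G$. For each sound $r$-plan $u$ for $\xi_1,\ldots,\xi_{q-1}$, considered only for $n<N$, find $j$ with the following property (goodness refers to $\pi_0$ and $m$).
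\begin{itemize}
\item[$(*)$] For every sound $r$-plan $v$ for $\xi_q,\ldots,\xi_p$, some $j$-good string of $G$ follows $u\cup v$ above $\sigma$, provided that the claims about $\xi_q$ are checked only on the candidates $Y$ with $Y(k)=j$.
\end{itemize}
Make an entry $c_u$ with the claims $(\xi_l,n,u(\xi_l,n))$ for $l<q$, $n<N$, and with the guess $(y,k,j)$. Store $G$ with this guess. The branches are the calls $\Search(\sigma c_u,\pi,r)$.

\item[(c)] The number $d$ of visible tables and coders of $\pi$ is at most $i(\pi)$. Create a table $\xi$ with index $d$. The only branch is $\Search(\sigma,\pi\xi,r)$.

\item[(d)] Otherwise, call $\Attack(\sigma,\pi,r,m,1)$ for $m=0,1,2,\ldots$ in turn. Let $G_m$ be the result, and let $j_m$ be a value of $j$ provided by (B) for the empty plan $u$. After each of these calls, check whether some $m$ already treated has appeared in $S^{j_m}$. If so, stop and fix such an $m$. The branches are the calls $\Search(\tau,\pi t,r)$ for all $j_m$-good $\tau\in G_m$, each with a new tick $t$.
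\end{itemize}

The whole construction is the call of $\Search$ with empty stem, empty context and $r=0$. At any time the running calls form a stack. At each stage we first look for the outermost running call $\Search(\sigma,\pi,r)$ whose stem is blocked in $\pi$ or contains a refuted claim about a table from $\pi$, visible or hidden. If there is one, it is \emph{interrupted}. All calls inside it are terminated, with empty results. The call itself returns $\{\sigma\}$ if $\sigma$ is blocked in $\pi$; otherwise it returns $\varnothing$ and is said to be \emph{aborted}. If no call is interrupted, the innermost call works until it makes another call or returns.

A call \emph{ends} when it returns or is terminated. Every tag is created for exactly one call of $\Search$, the \emph{call of this tag}. An entry \emph{belongs} to a call with context $\pi$ if it is made during this call (possibly in a subcall) in a context that extends $\pi$. Some entries are \emph{discarded}, according to two rules:
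\begin{itemize}
\item[(D1)] while the call of a coder $y$ is running, every entry with a failed guess of $y$ is discarded;
\item[(D2)] when a call $\Search(\sigma,\pi,r)$ ends, every entry that belongs to it and contains a refuted claim about a table from $T(\pi)$ is discarded.
\end{itemize}
Discarding has no effect on the procedures. It only defines the enumerable set $D$ of discarded entries.

\sect{5} We first study the calls that end. Three facts are immediate from the description. The argument $r$ never decreases from a call to its subcalls. The visible tables and coders of a context have indices $0,1,\ldots,d-1$, in this order, for some $d$. Finally, a context that arises during a call with context $\pi$ consists of a prefix of $\pi$ followed by tags created during this call. In particular, a coder occurs in no context that arises during one of its probes.

\begin{lemma}\label{l:local}
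Let $I$ be a call with stem $\sigma$ and context $\pi$. Every stem or returned string that appears during $I$ consists of $\sigma$ followed by entries made during $I$. In a string returned by $I$, and in the stem of a branch of $I$, all entries after $\sigma$ belong to $I$. In particular, they contain no claims about hidden tables of $\pi$.
\end{lemma}

\begin{proof}
Use induction on time. A call of $\Search$ only adds entries made in context $\pi$ and passes on strings obtained from subcalls whose contexts extend $\pi$; the result of its probe is merely stored. It remains to consider the replacement in $\Attack$. The coder $y$ is new, so its guess occurs after $\sigma$. The stored set is the result of a probe with context $\pi$, whose stem is the part of the replaced string before the guess. So the induction hypothesis applies to both parts of each new string. For the last assertion, a table hidden in $\pi$ is hidden in all extensions of $\pi$.
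\end{proof}

The next lemma contains the main combinatorial step. The idea of considering all possible answers for $K$ and then combining two counterexamples comes from Liu's method of avoiding PA degrees~\cite{liu}.

\begin{lemma}\label{l:cover}
The values of $j$ required in cases \textup{(b)} and \textup{(d)} exist, and properties \textup{(A)} and \textup{(B)} hold.
\end{lemma}

\begin{proof}
We argue by induction on time, assuming (A) and (B) for all earlier returns.

\emph{Existence of $j$.} In case (d) this is (B). In case (b), suppose that $(*)$ fails for $j=0$ and for $j=1$, with counterexamples $v_0$ and $v_1$. Define a plan $w$ for the single table $\xi_q$ by
\[
w(\xi_q,n)(Y)=v_{Y(k)}(\xi_q,n)(Y).
\]
It is a sound $\max(r,k+1)$-plan. Property (B) of the probe, applied to $u\cup w$, gives a value $j$. Take the restriction of $v_j$ as the plan for $\xi_{q+1},\ldots,\xi_p$. We get a $j$-good string of $G$ that follows $u$, $w$ and this restriction above $\sigma$. On the candidates with $Y(k)=j$ the rules of $w$ agree with those of $v_j$. This contradicts the choice of $v_j$.

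\emph{Calls that are never aborted.} A call of $\Search$ made by $\Attack$, or made in case (c), has the same stem as the nearest enclosing call of $\Search$. Each table in its context either occurs in the enclosing context or has no claims in the stem. A refuted claim would therefore interrupt the enclosing call, or one further out. So such a call is never aborted.

\emph{Property \textup{(A)}.} If the call is interrupted but not aborted, its result $\{\sigma\}$ works. Otherwise, let $u$ be an $r$-plan for $T(\pi)$ that is sound at the time of return, and hence at all earlier stages. In case (c), extend $u$ soundly to the new table and apply (A) to the branch.

In the other cases, some branch has a stem $\tau$ that follows $u$ above $\sigma$ from the moment the branches are chosen. This is clear in (a) and (b), and follows from (B) in (d). Suppose this branch were aborted. The call with stem $\sigma$ is not interrupted, so the refuted claim occurs after $\sigma$. By Lemma~\ref{l:local} it concerns a table from $T(\pi)$, which is impossible because $u$ is sound. So (A) applies to the branch and gives a string that is blocked in $\pi$ and follows $u$ above $\tau$, hence above $\sigma$. In all cases the string found survives the final deletion, again because $u$ is sound.

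\emph{Property \textup{(B)}.} For $q=p+1$, apply (A) and note that a string blocked in $\pi g$ is $j$-good for some $j$.

Let $q\le p$, and let $u$ be a sound $r$-plan for $\xi_1,\ldots,\xi_{q-1}$. By (A), the call of $y$ returns a string $\rho$ that is blocked in $\pi y$ and follows $u$ above $\sigma$. By Lemma~\ref{l:local}, $\rho$ has no claims about $\xi_q,\ldots,\xi_p$ after $\sigma$, so it follows $u\cup v$ above $\sigma$ for every $v$. If $\rho$ has no failed guess of $y$, then it is blocked in $\pi$, stays in the result, and serves for $j=0$.

Otherwise, let $(y,k,j)$ be the first failed guess of $y$ in $\rho$. Let $\sigma'c$ be the prefix of $\rho$ that ends with the entry $c$ containing this guess. This entry was made in case (b) as $c_{u'}$, for some $r'$-plan $u'$ with $r'\ge r$; let $G$ and $N$ be as in that case. Since $\rho$ follows $u$, the rules of $u'$ agree with those of $u$ on all current candidates, for $n<N$.

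Now let $v$ be a sound $r$-plan for $\xi_q,\ldots,\xi_p$. It was a sound $r'$-plan when $c$ was made, so $(*)$ gives a $j$-good string $\tau\in G$. The guess has failed, so all current candidates relevant to $\xi_q$ satisfy $Y(k)=j$. Hence $\tau$ follows $u\cup v$ above $\sigma'$. As $\sigma'$ is a prefix of $\rho$, the string $\tau$ follows $u\cup v$ above $\sigma$. It is in the result of $\Attack$, and $j$ does not depend on $v$.
\end{proof}

\begin{lemma}\label{l:pass}
Suppose that an entry belongs to a call $I$ and occurs in the stem of a running call after $I$ has ended. Then it occurs in the result of $I$.
\end{lemma}

\begin{proof}
Let $\pi$ be the context of $I$. Call an entry \emph{safe} if one of the following holds:
\begin{enumerate}
\item it is not made during $I$;
\item it occurs in the result of $I$;
\item it is made during $I$, within a probe of a coder from $\pi$, and the stem of this probe is a prefix of a string in the result of $I$.
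\end{enumerate}
An entry of the third kind does not belong to $I$, since its context omits that coder. So it suffices to show, by induction on time, that after the end of $I$ only safe entries occur in the stems of running calls and in the results held by them.

This is true when $I$ ends. The only step that can bring in further old entries is a replacement in $\Attack$, which uses the set stored with the guess of some safe entry $c$. If $c$ was made before $I$, so were all entries in this set. If $c$ was made after $I$, the set was a result held after the end of $I$, and the induction hypothesis applies. If $c$ is of the third kind, then by Lemma~\ref{l:local} the set involves only entries from the stem of that probe and entries made during it; these are safe.

Finally, let $c$ be made during $I$ and occur in its result. A coder created during $I$ causes no replacements after $I$ has ended, so the guess in $c$ is a guess of a coder from $\pi$. The stored set is the result of a probe of this coder whose stem is the string preceding $c$. By Lemma~\ref{l:local}, all its entries are safe.
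\end{proof}

\sect{6} A call is \emph{permanent} if it never ends. The initial call is permanent by (A): it cannot be aborted, and no string is blocked in the empty context.

Every permanent call makes a permanent subcall. Indeed, suppose that all its subcalls end. Then it returns, unless the loop in case (d) goes on forever. But in that event $m\notin S^{j_m}$ for all $m$, so $m\mapsto 1-j_m$ is a computable separator of $S$, contrary to our assumption.

Thus the permanent calls of $\Search$ form an infinite sequence $J_0,J_1,\ldots$, where $J_{n+1}$ is either a branch of $J_n$ or is made by an $\Attack$ call of $J_n$. In the latter case the two stems are equal. Let $X$ be the union of the stems of all $J_n$.

\begin{lemma}\label{l:limit}
The contexts of $J_n$ converge to an infinite list $\pi^*$ with infinitely many guards and ticks. For each $e$, some tag with index $e$ is visible in all sufficiently long prefixes of $\pi^*$. If it is a table $\xi$, then $X$ contains a claim $(\xi,n,F)$ for every $n$. If it is a coder $y$, then $X$ contains a guess $(y,k,j)$ for every $k$.
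\end{lemma}

\begin{proof}
In passing from $J_n$ to $J_{n+1}$, the context changes in one of three ways. It stays the same if $J_{n+1}$ is a branch in case (a) or (b). It gains one tag in cases (c) and (d). If a probe is permanent, the context is cut just before a coder with parameters $(\pi_0,m,q)$, and this coder is replaced by a guard or by a coder with parameters $(\pi_0,m,q+1)$.

Suppose that the first $d$ tags have stabilized. The context cannot consist of just these tags forever, since each branch in case (a) or (b) supplies one of finitely many missing claims or guesses. So a call with exactly this context reaches case (c) or (d), and a next tag appears. That tag is then replaced only finitely often, because $q$ increases each time. Hence the contexts converge to an infinite list $\pi^*$. We have also shown that every prefix of $\pi^*$ is the context of some $J_n$ to which neither (a) nor (b) applies.

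By induction on $e$, the list $\pi^*$ has finitely many coders with index $e$. Indeed, after the last coder with a smaller index, a coder with index $e$ stays visible, and a new coder is created only with the index of a visible table. If $\pi^*$ had only $i$ guards and ticks, all indices in it would be at most $i$. It would then have finitely many coders, and at most $i+1$ tables after the last of them, so it would be finite. Thus there are infinitely many guards and ticks.

A guard or tick is appended to a context $\pi$ only if $\pi$ has more than $i(\pi)$ visible tables and coders. Hence some tag with index $e$ is visible at a point after the last coder with index at most $e$, and this tag stays visible. The last two assertions hold because (a) and (b) fail for arbitrarily long prefixes of $\pi^*$, and because the guesses of a coder in any string concern $k=0,1,2,\ldots$ in this order.
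\end{proof}

In particular, $X$ is infinite. Let $X_s$ be the stem of the innermost running call at stage $s$. Once $J_n$ has started, all $X_s$ extend its stem. So $X_s$ converges to $X$ as required in Lemma~\ref{l:convert}, and $X\le_T\mathbf 0'$.

Let $I_d$ be the call of the $d$th tag of $\pi^*$. It is one of the $J_n$, and the contexts of all later $J_n$ extend its context. By Lemma~\ref{l:local}, applied to these calls,
\begin{equation}\label{eq:belong}
\text{every entry of $X$ lies in the stem of $I_d$ or belongs to $I_d$.}
\end{equation}

\begin{lemma}\label{l:avoid}
The oracle $X$ does not solve $S$.
\end{lemma}

\begin{proof}
Fix $i$, and consider the guard or tick of $\pi^*$ that is preceded by exactly $i$ guards and ticks. The stem of a permanent call is never blocked in its context. If our tag is a guard with label $(i,m)$, it follows that $\Psi_i^X(m)$ is undefined. If it is a tick, the stem of its call is $j_m$-good and not blocked, for some $m\in S^{j_m}$. Then $\Psi_i^X(m)=1-j_m$. In neither case is $\Psi_i^X$ a separator of $S$.
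\end{proof}

\sect{7} It remains to check the other hypothesis of Lemma~\ref{l:convert}.

\begin{lemma}\label{l:keep}
No entry of $X$ is discarded.
\end{lemma}

\begin{proof}
Let $c$ be an entry of $X$. It occurs in the stems of running calls at arbitrarily late stages.

Suppose that $c$ is discarded by (D2) at the end of a call $I$. By Lemma~\ref{l:pass} it occurs in the result of $I$, necessarily after the stem. So $I$ was neither interrupted nor terminated. But then all strings containing $c$ were deleted from the result, a contradiction.

Suppose that $c$ is discarded by (D1), as a failed guess of a coder $y$. Assume first that the call of $y$ ends. Then so does the $\Attack$ call that created $y$. The entry $c$ belongs to this call, so by Lemma~\ref{l:pass} it occurs in its result. However, the strings left unchanged by the replacement contain no failed guess of $y$. Each of the other strings in the result consists of a part that precedes the first failed guess of $y$, followed by entries made during a probe of $y$. These entries contain no guesses of $y$ at all. This is a contradiction.

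Assume now that the call of $y$ is permanent. Choose $n$ such that $c$ is in the stem of $J_{n+1}$ but not in that of $J_n$. Then $J_{n+1}$ is a branch of $J_n$, and $c$ was made during $J_n$, before $J_{n+1}$ started, in a context containing $y$. All calls made during $J_n$ before $J_{n+1}$ have ended, so $y$ was not created during $J_n$. Hence $y$ occurs in the context of $J_n$, and therefore in that of $J_{n+1}$. The stem of $J_{n+1}$ is eventually blocked, which contradicts its permanence.
\end{proof}

\sect{8} We can now prove Theorem~\ref{th:main}. Let $M$ be the problem given by Lemma~\ref{l:convert} for $X$, $X_s$ and $D$. The oracle $X$ solves $M$ and does not solve $S$, so $S\not\le M$.

Fix $e$, and consider the tag with index $e$ given by Lemma~\ref{l:limit}. We show that $P_e\le M$ if it is a coder, and that $K\le M\vee P_e$ if it is a table. Let $Z$ be a separator of $M$. If $Z$ solves $K$, it solves every separation problem and there is nothing to check. Otherwise $Z$ enumerates a set $E$ of entries that contains all entries of $X$ and no discarded entry.

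\emph{The tag is a coder $y$.} Given $k$, search $E$ for a guess $(y,k,j)$ and output $1-j$. The search succeeds by Lemma~\ref{l:limit}. The call of $y$ is permanent, so if $k\in P_e^j$, the entry found would be discarded by (D1). Thus $Z$ solves $P_e$.

\emph{The tag is a table $\xi$.} Let $Y$ be any separator of $P_e$. Call an entry \emph{misleading} if it contains a claim $(\xi,n,F)$ with $n\in K^{1-F(Y)}$. Since $Y$ is always a candidate, this claim is refuted at all stages from the moment $n$ appears in $K^{1-F(Y)}$. No entry of $X$ is misleading, for otherwise some $J_n$ would be interrupted.

It suffices to enumerate, with oracle $Z\oplus Y$, a set that contains all entries of $X$ and no misleading entry. Indeed, given $n$, we can then find a claim $(\xi,n,F)$ in this set and output $F(Y)$, and this is a separator of $K$. The table $\xi$ is visible in the context of $I_d$ for all $d\ge d_0$, say. There are two cases.

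Suppose first that, for some $d\ge d_0$, no misleading entry of $E$ belongs to $I_d$. Take the entries of the stem of $I_d$ together with the entries of $E$ that belong to $I_d$. Since $I_d$ is a fixed call, this set is enumerable with oracle $Z$. By~\eqref{eq:belong} it is as required.

Suppose now that, for every $d\ge d_0$, some misleading entry of $E$ belongs to $I_d$. With oracle $Z\oplus Y$, enumerate the calls $I=\Search(\sigma,\pi,r)$ with $\xi\in T(\pi)$ for which the following happens. Some entry of $E$ belongs to $I$ and contains a claim $(\xi,n,F)$, and $n$ has appeared in $K^{1-F(Y)}$ at a stage when $I$ is still running. Every call so enumerated is permanent: if it ended, (D2) would discard an entry of $E$. By our assumption, all $I_d$ with $d\ge d_0$ are enumerated. So the stems of the enumerated calls contain exactly the entries of $X$.

In both cases $Z\oplus Y$ solves $K$. Theorem~\ref{th:main} is proved.\qed

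\smallskip
Taking $P=S$ in Theorem~\ref{th:main}, we get an analogue of the Posner--Robinson join theorem~\cite{pr} in which one oracle works for all separators.

\begin{theorem}\label{th:join}
For every unsolvable separation problem $S$ there is an oracle $X\le_T\mathbf 0'$, not of PA degree, such that $X\oplus Y$ has PA degree for every separator $Y$ of $S$.
\end{theorem}

\begin{remark}
One cannot ask instead that $X\oplus Y$ compute $\mathbf 0'$ while $X$ does not. This is excluded by the cone avoidance basis theorem~\cite{js}, relativized to $X$.
\end{remark}

\sect{9} To carry the result from the top of the ordering to an arbitrary unsolvable problem, we need greatest lower bounds. Put
\[
P\wedge Q=\langle P^0\times Q^0,\ P^1\times Q^1\rangle .
\]
This is the meet for Ershov's many-one reducibility of pairs (see~\cite{bazhenov}). An argument like the one used for diagonally non-recursive functions in~\cite{jockusch} shows that it is also the meet for weak reducibility.

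\begin{lemma}\label{l:meet}
An oracle solves $P\wedge Q$ if and only if it solves $P$ or solves $Q$.
\end{lemma}

\begin{proof}
A separator of either problem clearly gives a separator of $P\wedge Q$. Conversely, let $Z$ be a separator of $P\wedge Q$. If $b\mapsto Z(a,b)$ is a separator of $Q$ for some $a$, we are done. Otherwise, for each $a$ we can search for $j$ and $b\in Q^j$ with $Z(a,b)\ne j$. Then $a\notin P^j$, so the answer $1-j$ is correct for $a$.
\end{proof}

Thus $\vee$ and $\wedge$ correspond to the intersection and the union of the sets of oracles that solve the problems. The weak degrees of separation problems therefore form a distributive lattice, in which a meet of two unsolvable problems is unsolvable.

\begin{theorem}\label{th:boolean}
For every unsolvable separation problem $S$ and every $n\ge1$ there is an unsolvable separation problem $Q\le S$ such that the interval $[Q,S]$ of this lattice is the Boolean algebra with $n$ atoms.
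\end{theorem}

\begin{proof}
A maximal incomplete problem is unsolvable, since by Theorem~$1^*$ there are more than two degrees. So we may choose $M_1,\ldots,M_n$ successively, applying Theorem~\ref{th:main} to the unsolvable problem $S\wedge M_1\wedge\dots\wedge M_{l-1}$ to get $M_l$. Then $S\not\le M_l$, and $M_t\not\le M_l$ for $t<l$. Hence $S\vee M_l\equiv K$ for all $l$, and $M_t\vee M_l\equiv K$ for $t\ne l$.

For $L\subset\{1,\ldots,n\}$ put $Q_L=S\wedge\bigwedge_{l\in L}M_l$, and let $Q=Q_{\{1,\ldots,n\}}$. By distributivity, $Q_L\vee M_t\equiv K$ for $t\notin L$. So $Q_L\le M_t$ exactly when $t\in L$, and $Q_L\le Q_{L'}$ exactly when $L\supset L'$. Finally, if $Q\le R\le S$, then
\[
R\equiv R\vee Q\equiv S\wedge\bigwedge_{l=1}^n(R\vee M_l).
\]
Each $R\vee M_l$ is equivalent to $M_l$ or to $K$. Hence $R\equiv Q_L$ for some $L$.
\end{proof}

In particular, there are infinitely many degrees of maximal incomplete separation problems. We do not know whether every incomplete separation problem lies below one of them, or whether every finite distributive lattice occurs as a final segment, as it does in the d.c.e.\ degrees~\cite{lempp}. The case $n=1$ of Theorem~\ref{th:boolean} gives the following strengthening of Theorem~$2^*$.

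\begin{theorem}
Every unsolvable separation problem $S$ has an unsolvable immediate predecessor under weak reducibility: a separation problem $Q<S$ such that no separation problem lies strictly between $Q$ and $S$.
\end{theorem}

\begin{thebibliography}{99}
\small
\bibitem{bazhenov} N.~Bazhenov, On the theory of separation degrees, arXiv:2611.39962 (2026).
\bibitem{bss} S.~Binns, R.\,A.~Shore, S.\,G.~Simpson, Mass problems and density, \emph{J. Math. Log.} 16 (2016), 1650006.
\bibitem{ch03} D.~Cenzer, P.\,G.~Hinman, Density of the Medvedev lattice of $\Pi^0_1$ classes, \emph{Arch. Math. Logic} 42 (2003), 583--600.
\bibitem{ch08} D.~Cenzer, P.\,G.~Hinman, Degrees of difficulty of generalized r.e.\ separating classes, \emph{Arch. Math. Logic} 46 (2008), 629--647.
\bibitem{chlls} S.\,B.~Cooper, L.~Harrington, A.\,H.~Lachlan, S.~Lempp, R.\,I.~Soare, The d.r.e.\ degrees are not dense, \emph{Ann. Pure Appl. Logic} 55 (1991), 125--151.
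\bibitem{jockusch} C.\,G.~Jockusch, Degrees of functions with no fixed points, in: \emph{Logic, Methodology and Philosophy of Science VIII}, North-Holland, 1989, 191--201.
\bibitem{js} C.\,G.~Jockusch, R.\,I.~Soare, $\Pi^0_1$ classes and degrees of theories, \emph{Trans. Amer. Math. Soc.} 173 (1972), 33--56.
\bibitem{lempp} S.~Lempp, Yiqun Liu, Yong Liu, K.\,M.~Ng, C.~Peng, G.~Wu, Finite final segments of the d.c.e.\ Turing degrees, arXiv:2403.04254 (2024).
\bibitem{liu} J.~Liu, $\mathrm{RT}^2_2$ does not imply $\mathrm{WKL}_0$, \emph{J. Symbolic Logic} 77 (2012), 609--620.
\bibitem{medvedev} Yu.\,T.~Medvedev, Degrees of difficulty of mass problems, \emph{Doklady AN SSSR} 104 (1955), 501--504.
\bibitem{muchnik} A.\,A.~Muchnik, On strong and weak reducibility of algorithmic problems, \emph{Sibirsk. Mat. Zh.} 4 (1963), 1328--1341.
\bibitem{pr} D.\,B.~Posner, R.\,W.~Robinson, Degrees joining to $\mathbf 0'$, \emph{J. Symbolic Logic} 46 (1981), 714--722.
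\bibitem{sacks} G.\,E.~Sacks, The recursively enumerable degrees are dense, \emph{Ann. of Math.} 80 (1964), 300--312.
\bibitem{shen} A.~Shen, Priority arguments and separation problems, \emph{Doklady AN SSSR} 248 (1979), 1309--1313; English translation on arXiv (2018).
\bibitem{shoenfield} J.\,R.~Shoenfield, Degrees of formal systems, \emph{J. Symbolic Logic} 23 (1958), 389--392.
\bibitem{simpson} S.\,G.~Simpson, An extension of the recursively enumerable Turing degrees, \emph{J. London Math. Soc.} 75 (2007), 287--297.
\end{thebibliography}

\end{document}
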